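# Stable trimers and a sharp transition in the Efimov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-range three-boson problem with a positive background scattering length $a_{\rm bg}$ and a width radius $R^\star$ is studied analytically at resonance, where Efimov trimers can decay into an atom and a dimer. For every ratio $R^\star/a_{\rm bg}$, each sufficiently shallow trimer becomes an exact bound state in the continuum at a suitable three-body parameter. The passage from broad to narrow resonances is a sharp transition: an integer invariant jumps at a single critical ratio, which lies between $0.087$ and $0.145$. At this ratio, one value of the three-body parameter per Efimov period removes the whole series of shallow resonances. The widths are obtained in closed form in both the broad and the narrow limits.

## INTRODUCTION

Three bosons with a resonant pair interaction support a geometric series of trimers [1,2]. For a broad Feshbach resonance, short-distance physics fixes the position of the series through the three-body parameter $\kappa^\star$. For a narrow one, $\kappa^\star$ is replaced by $\kappa^{\star\prime}\simeq2.653/R^\star$, where $R^\star$ is the width radius [3,4]. A zero-range model that includes the background scattering length $a_{\rm bg}$ [5] connects the two cases. Pricoupenko solved it numerically and described a crossover between them [6]. For $a_{\rm bg}>0$ the shallow trimers are Fano resonances in atom-dimer scattering. He found them long-lived for $R^\star\gg a_{\rm bg}$ and short-lived in the opposite regime.

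Other studies have included the finite range of the forces [7] and the losses into deep dimers near narrow resonances [8]. Exact zero-energy solutions are known when a single two-body length is present [4,9]. Closest to the present work, Happ and Naidon found numerically that the width of a trimer can vanish in the model of Ref. [6], and noted that a rigorous condition for such a zero is lacking [10].

In what follows, this model is analyzed at resonance for every positive $R^\star$ and $a_{\rm bg}$, without numerical solution. An inversion symmetry gives an exact relation between reflection amplitudes (Sec. II B) and leads to a simple law for the widths (Sec. II C). Infinitely many trimers of strictly infinite lifetime are then shown to exist, each at its own value of $\kappa^\star$ (Sec. II D). The relative widths vanish in *both* limits, as $(a_{\rm bg}/R^\star)^2$ and as $(R^\star/a_{\rm bg})^{1/2}$ (Sec. II E). Between these limits lies a unique transition at which the shallow Efimov spectrum can disappear (Sec. II F).

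## I. MODEL FOR TWO INTERACTING PARTICLES

At infinite scattering length, the model of Refs. [5,6] has $k\cot\delta=-R^\star k^2/(1+R^\star a_{\rm bg}k^2)$. At imaginary momentum the scattering amplitude is therefore given by

$$
\frac1{f(ip)}=p\left(1+\frac{\lambda\ell p}{1-\ell^2p^2}\right),\qquad \ell=\sqrt{R^\star a_{\rm bg}},\qquad \lambda=\sqrt{\frac{R^\star}{a_{\rm bg}}}. \tag{1}
$$

There is one dimer, of binding wavenumber $q_{\rm dim}=e^{x_d}/\ell$, where $2\sinh x_d=\lambda$. Broad resonances correspond to $\lambda\to0$ and narrow ones to $\lambda\to\infty$.

## II. THREE INTERACTING BOSONS

### A. The generalized Skorniakov Ter-Martirosian equation as a scattering problem

At energy $-\hbar^2q^2/m$, the $s$-wave source amplitude obeys [5,6]

$$
\frac{\phi(k)}{f(iq_{\rm col})}=\frac2\pi\int_0^\infty\!du\,\frac uk\ln\!\left(\frac{u^2+k^2+q^2+ku}{u^2+k^2+q^2-ku}\right)\phi(u), \tag{2}
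$$

with $q_{\rm col}=\sqrt{q^2+3k^2/4}$. It is completed by Danilov's condition [11], which the nodal filter of Ref. [6] implements:

$$
k^2\phi(k)\propto\sin\left[s_0\ln(\sqrt3k/\kappa^\star)\right],\qquad k\to\infty. \tag{3}
$$

Here $s_0\simeq1.00624$, and $\kappa^\star$ is defined up to the period factor $e^{\pi/s_0}$.

As in Ref. [4], set $k=(2q/\sqrt3)\sinh\xi$ and extend $\psi=kq_{\rm col}\phi$ to an odd function of $\xi$. Equation (2) becomes

$$
(T+V)\psi=0,\qquad T\psi=\psi-K*\psi,\qquad K(\xi)=\frac4{\sqrt3\pi}\ln\frac{2\cosh\xi+1}{2\cosh\xi-1}, \tag{4}
$$

with $V=\lambda\ell q_{\rm col}/(1-\ell^2q_{\rm col}^2)$. For $|{\rm Re}\,\nu|<1$, the operator $T$ multiplies $e^{\nu\xi}$ by

$$
T(\nu)=1-\hat K(\nu),\qquad \hat K(\nu)=\frac8{\sqrt3}\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}. \tag{5}
$$

This even function vanishes at $\pm is_0$. Two constants are used below: $\tau=dT(is)/ds|_{s_0}\simeq1.3528$ and $\omega=-T(0)=4\pi/(3\sqrt3)-1$. For real $s$,

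$$
{\rm Re}\,T(\pm2+is)=1+\frac{8\cosh(\pi s/6)+(4/\sqrt3)\,s\sinh(\pi s/6)}{(4+s^2)\cosh(\pi s/2)}>1. \tag{6}
$$

By the argument principle, $T$ has as many zeros as poles in $|{\rm Re}\,\nu|\le2$. The poles are $\pm1$, so $\pm is_0$ are the only zeros there. Shifting the contour then gives

$$
G(x)\equiv\int\frac{ds}{2\pi}e^{isx}\left[\frac1{T(is)-i0}-1\right]=\frac i\tau e^{\pm is_0x}+O(e^{-\beta|x|}),\quad {\rm Re}\,x\to\pm\infty, \tag{7}
$$

for some $\beta\in(2,3)$. The function $G$ is even and analytic for $|{\rm Im}\,x|<\pi/3$. On the real axis, ${\rm Im}\,G=\cos(s_0x)/\tau$.

Now put $x=\xi-L$ with $e^{-L}=q\ell/2$, so that $\ell q_{\rm col}=e^x+e^{-x-2L}$. The limit $q\to0$ at fixed $x$ gives $V=-\lambda/(2\sinh x)$ on the whole line. This zero-energy problem is treated first, and the limit is controlled in Sec. II C.

Write $\psi=w+U$, with $w=K*\psi$ and $U=T\psi$. The function $W=-V/(1+V)=\lambda/(2\sinh x-\lambda)$ has the dimer pole at $x_d$, with residue $W_d>0$. The solutions bounded at infinity are given by

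$$
\begin{aligned}
w&=I_1e^{is_0x}+I_2e^{-is_0x}+G*U,\\
U&=W(x-i0)\,w-2\pi\mathcal N I_3\,\delta(x-x_d),
\end{aligned}\tag{8}
$$

where $\mathcal N^2=\tau W_d/(2\pi)$. The $I_j$ are incoming amplitudes in three channels: three atoms at large distance (1), three atoms at short distance (2), and an atom with a dimer (3). The outgoing amplitudes are

$$
O_1=I_2+\frac i\tau\int e^{is_0x}U,\qquad O_2=I_1+\frac i\tau\int e^{-is_0x}U,\qquad O_3=I_3-\frac{iW_d}{\mathcal N}w(x_d). \tag{9}
$$

Thus $\psi\simeq I_1e^{is_0x}+O_1e^{-is_0x}$ at $-\infty$ and $\psi\simeq O_2e^{is_0x}+I_2e^{-is_0x}$ at $+\infty$.

The first line of Eq. (8) and the form of ${\rm Im}\,G$ give the flux identity

$$
{\rm Im}\int\bar w\,U=\frac\tau2\left(|I_1|^2+|I_2|^2-|O_1|^2-|O_2|^2\right). \tag{10}
$$

By the second line, the left side also equals $\frac\tau2(|O_3|^2-|I_3|^2)$. Complex conjugation maps solutions to solutions and exchanges $I_j$ with $\bar O_j$. Hence the $3\times3$ matrix defined by $O=SI$, whose existence is shown next, is unitary and symmetric.

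### B. Inversion symmetry

Let $I_3=0$. Since $W$ has no pole for $-\pi<{\rm Im}\,x<0$, the contour in Eq. (8) can be lowered by $\pi/4$, which continues $w$ further down. Repeating this once leads to the line $x=y-i\pi/2$, on which

$$
(T-i\lambda v)\psi=0,\qquad v(y)=\frac1{2\cosh y}. \tag{11}
$$

The dimer channel has become an absorbing potential that is *even* in $y$.

On this line, the left side of Eq. (10) equals $\lambda\int v|\psi|^2$. A solution without incoming waves therefore vanishes there, and by analyticity everywhere. The operator $w\mapsto G*[W(x-i0)w]$ is compact on bounded functions with a bounded continuous derivative, by Eq. (7) and the exponential decay of $W$. The Fredholm alternative then shows that Eq. (8) has a unique solution for any $I$.

By parity, Eq. (11) has the same reflection and transmission amplitudes $r,t$ from both sides. They obey

$$
1-|r|^2-|t|^2=\frac{2\lambda}\tau\int v|\psi|^2>0. \tag{12}
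$$

Since $e^{\pm is_0x}=e^{\pm\pi s_0/2}e^{\pm is_0y}$, returning to the real axis gives

$$
S_{12}=t,\qquad S_{11}=e^{\pi s_0}r,\qquad S_{22}=\varepsilon S_{11},\qquad \varepsilon=e^{-2\pi s_0}\simeq1.8\times10^{-3}. \tag{13}
$$

The last relation holds for every $R^\star/a_{\rm bg}$. It extends the reflection modulus $e^{-2\pi s_0}$ known for a single scattering length [2,9], which is recovered when $|S_{11}|\to1$.

No two channels ever decouple. Suppose first that $t=0$. The solution incident from the left then has no wave at $y=+\infty$. Iterating Eq. (8) with Eq. (7) gives successively $\psi=O(e^{-y})$, $O(e^{-2y})$ and $O(e^{-\beta y})$. With $\hat\psi(\nu)=\int e^{-\nu y}\psi\,dy$, the identity $\hat U=T\hat\psi$ thus extends to ${\rm Re}\,\nu=-2$. Parseval's formula gives

$$
i\lambda\int e^{4y}v|\psi|^2dy=\int\frac{ds}{2\pi}\,T(-2+is)\,|\hat\psi(-2+is)|^2 .
$$

The real part of this equality contradicts Eq. (6). Hence $t\neq0$ and $|S_{11}|<1$.

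Suppose next that $S_{13}=0$. Orthogonality of the first two rows gives $S_{11}\bar t+\varepsilon t\bar S_{11}=0$, so $r=0$ and $|t|=1$. This contradicts Eq. (12). Finally, Eq. (13) and unitarity give $|S_{23}|\ge|S_{13}|>0$.

### C. Fano-Efimov resonances

For $q>0$, oddness in $\xi$ adds an image term. For $x>-L$,

$$
w=I_2\left(e^{-is_0x}+\zeta e^{is_0x}\right)+\int_{-L}^\infty\!dx'\left[G(x-x')-G(x+x'+2L)\right]U(x'), \tag{14}
$$

with $\zeta=-e^{2is_0L}=-(q\ell/2)^{-2is_0}$. Replace the second $G$ by its asymptotic form, the lower limit by $-\infty$, and $W$ by its zero-energy form. The result is exactly Eq. (8) with the constraint $I_1=\zeta O_1$.

Each replacement changes the operator by $O(e^{-L})$ in norm. Indeed, $W=O(e^{-|x|})$ away from its pole, $\ell q_{\rm col}-e^x=e^{-x-2L}$, and the pole moves only by $O(e^{-2L})$. The limiting equation is invertible uniformly in $\zeta$, because $|S_{11}|<1$. At fixed $\lambda$, the exact scattering matrix of channels 2 and 3 is therefore

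$$
\Sigma_{ij}(q)=S_{ij}+\frac{S_{i1}S_{1j}\,\zeta}{1-S_{11}\zeta}+O(q\ell). \tag{15}
$$

It is continuous in $q$. It is exactly unitary and symmetric, by the argument of Sec. II A applied on the whole $\xi$ line.

Condition (3) reads $I_2=zO_2$, with $z=-(\kappa^\star\ell/2)^{2is_0}$. Channel 2 can then be eliminated, as in Efimov's radial law [2]. Using the fact that each cofactor of $S$ equals $\bar S_{ij}\det S$, one finds the atom-dimer phase shift

$$
e^{2i\delta_{\rm ad}}=e^{2i\delta_0}\,\frac{\zeta-\bar\rho}{1-\rho\zeta}+O(q\ell),\qquad \rho=S_{11}+\frac{t^2z}{1-S_{22}z}, \tag{16}
$$

for $|\rho|<1$, where $\delta_0$ does not depend on $q$.

As in Ref. [6], positions and widths are read from the line shape. The poles of the leading term are

$$
q=\kappa_{\rm eff}\,e^{-n\pi/s_0},\qquad (\kappa_{\rm eff}\ell/2)^{2is_0}=-\rho. \tag{17}
$$

With $|\rho|=e^{-2\eta}$, one has $\arg q=\eta/s_0$. For small $\eta$, the width $\gamma=2\,{\rm Im}\,q^2$ is thus given by $\gamma/|q|^2\simeq4\eta/s_0$.

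For $I_3=0$, the decay probability $1-|\rho|^2$ is the squared modulus of

$$
\frac{O_3}{I_1}=\frac{S_{31}+z\,\bar S_{31}\det S}{1-S_{22}z}.
$$

Since $S_{31}\neq0$, it vanishes at exactly one point $z_0\equiv-(\kappa_0\ell/2)^{2is_0}$, and this point lies on the unit circle. Row orthogonality gives

$$
\frac1{z_0}=S_{22}-t\frac{S_{23}}{S_{13}}=S_{22}+\frac{t\,(1-|t|^2-|S_{22}|^2)}{S_{11}\bar t+t\bar S_{22}}. \tag{18}
$$

As $z$ runs over the unit circle, $\rho$ describes a circle of radius

$$
P=\frac{|t|^2}{1-|S_{22}|^2}\in(0,1).
$$

This circle lies in the unit disk and touches its boundary at $\rho(z_0)$. Consequently

$$
\rho=\rho(z_0)\left(1-P+Pe^{2i\Theta}\right),\qquad e^{-4\eta}=1-4P(1-P)\sin^2\Theta, \tag{19}
$$

where $\Theta=s_0\ln(\kappa^\star/\kappa_0)-\arg[(1-S_{22}z)/(1-S_{22}z_0)]$. By Eq. (13), the last term is smaller than $0.004$ for every $\lambda$. Equation (19) has the Stückelberg form familiar from three-body recombination [12].

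### D. Trimers of infinite lifetime

The zero of $\eta$ at $\kappa^\star=\kappa_0$ concerns the limit $q\to0$. Exact zeros at finite energy follow from a reality property. For a symmetric unitary $2\times2$ matrix, $\Sigma_{23}/\sqrt{-\det\Sigma}$ is real. Choose the root continuously in $q$. Equation (15) and the cofactor identity give

$$
\det\Sigma=-\zeta\det S\;\frac{1-\bar S_{11}\bar\zeta}{1-S_{11}\zeta}+O(q\ell),
$$

and therefore

$$
\frac{\Sigma_{23}}{\sqrt{-\det\Sigma}}=\frac{2\,{\rm Re}\left[S_{23}(\zeta\det S)^{-1/2}\right]}{|1-S_{11}\zeta|}+O(q\ell). \tag{20}
$$

The numerator is a sinusoid in $s_0\ln q$ of amplitude $2|S_{23}|>0$. The continuous real function on the left thus changes sign in every sufficiently shallow period, at a point $q_n$ where $\Sigma_{23}(q_n)=0$ exactly.

At $q=q_n$, take the solution with $I_2=1$ and $I_3=0$. It has $O_3=0$, so $\phi$ has no dimer pole. It also has $|O_2|=1$, so it obeys Eq. (3) with a real parameter $\kappa_n^\star$. Since $\phi$ is bounded and $O(k^{-2})$, the three-body wave function $\sum_i\phi(k_i)/(q_n^2+\sum_ik_i^2/2)$ is square integrable. As $q_n<q_{\rm dim}$, *this is an exact bound state inside the atom-dimer continuum*.

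The limiting solution has $O_3=0$ and $I_1\neq0$, which forces $z=z_0$. Hence

$$
\kappa_n^\star=\kappa_0\left[1+O(q_n\ell)\right],\qquad q_n=\kappa_{\rm eff}(z_0)\,e^{-n\pi/s_0}\left[1+O(q_n\ell)\right]. \tag{21}
$$

Every sufficiently shallow trimer can therefore be made stable, whatever the value of $R^\star/a_{\rm bg}$. These states also satisfy the nodal condition of Ref. [6] when the imposed node is one of their high-momentum zeros.

### E. Widths in the broad and narrow limits

For $\lambda\to0$, the Born series of Eq. (11) gives $t=1-\pi\lambda/(2\tau)$ and $r=-\pi\lambda/(2\tau\cosh\pi s_0)$, up to $O(\lambda^2)$. Then $1-P\simeq\pi\lambda/\tau$, and Eq. (18) gives $z_0\to-1$. Therefore

$$
\eta=\frac\pi\tau\sqrt{\frac{R^\star}{a_{\rm bg}}}\,\sin^2\!\left[s_0\ln\frac{\kappa^\star\sqrt{R^\star a_{\rm bg}}}2\right]+O(\lambda^2). \tag{22}
$$

The trimers are thus long-lived for $a_{\rm bg}\gg R^\star$ as well. The wide peaks seen in Ref. [6] reflect the slow decrease of the square root.

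For $\lambda\to\infty$, the starting point is the solution of $(T+e^x)\Phi=0$ found in Ref. [4]. It is recalled here in a convenient form. By Sec. II A, one can write

$$
T(\nu)=\frac{\nu^2+s_0^2}{\nu^2-1}\,e^{p(\nu)},
$$

with $p$ analytic and $O(\nu^{-2})$ for $|{\rm Re}\,\nu|\le2$. Let $u(\nu)=\frac1{2i}\int p(\mu)\cot\pi(\nu-\mu)\,d\mu$, taken upward along ${\rm Re}\,\mu={\rm Re}\,\nu+\frac12$. This function is bounded and obeys $u(\nu-1)-u(\nu)=p(\nu)$. Then

$$
\hat\Phi(\nu)\propto\frac{\Gamma(is_0-\nu)\,\Gamma(-is_0-\nu)\,\Gamma(\nu+2)}{\Gamma(1-\nu)}\,e^{u(\nu)} \tag{23}
$$

obeys $\hat\Phi(\nu-1)=-T(\nu)\hat\Phi(\nu)$ and decays as $e^{-\pi|{\rm Im}\,\nu|}$. Its inverse transform along ${\rm Re}\,\nu=-\frac12$ is $\Phi$, which is analytic for $|{\rm Im}\,x|<\pi$ and real up to a constant factor.

Normalize it so that $\Phi\simeq e^{is_0x}+\sigma e^{-is_0x}$ at $-\infty$. The result of Ref. [4] is $\sigma=-(\kappa^{\star\prime}R^\star/2)^{2is_0}$. At $+\infty$, the pole at $\nu=-2$ gives

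$$
\Phi=\frac8{\sqrt3\pi}\hat\Phi(-1)\,e^{-2x}+O(e^{-5x/2}).
$$

The product $\hat\Phi(\nu-1)\hat\Phi(-\nu)$ has period 1 and decays vertically. Its poles in one period are $\pm is_0$, with residues $\mp i\tau\sigma$. Hence

$$
\hat\Phi(\nu-1)\hat\Phi(-\nu)=-i\pi\tau\sigma\left[\cot\pi(\nu-is_0)-\cot\pi(\nu+is_0)\right]. \tag{24}
$$

At $\nu=0$ this gives $\hat\Phi(-1)^2=2\pi\tau\omega\sigma\coth\pi s_0$.

Set $g=-i\lambda$ and $\Phi_g(y)=g^{-is_0}\Phi(y+\ln g)$. This function solves $(T+ge^y)\Phi_g=0$ with reflection amplitude $r_0=\sigma g^{-2is_0}$. Since $e^y-v=e^{2y}v$, the solution of Eq. (11) incident from the left is $\psi=\Phi_g+\chi$, where $\chi$ is purely outgoing and

$$
(T+gv)\chi=vj,\qquad j=ge^{2y}\Phi_g .
$$

With the norm $\|\chi\|^2=\int v|\chi|^2$, Eq. (10) applied to $\chi$ gives, for every $\lambda$,

$$
\lambda\|\chi\|^2+\frac\tau2\left(|t|^2+|r-r_0|^2\right)\le\|\chi\|\,\|j\|. \tag{25}
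$$

Because $|\Phi_g|\le C\min(1,\lambda^{-2}e^{-2y})$, one has $\|j\|=O(\lambda^{-1})$. It follows that $\|\chi\|=O(\lambda^{-2})$ and $S_{11}=\sigma\lambda^{-2is_0}+O(\lambda^{-3/2})$.

The symmetry of $G$ gives the exact formula $t=\frac i\tau\int\psi(-y)\,v(y)\,j(y)\,dy$. In it, replace $\psi$ by $\Phi_g$, then $e^{2y}v$ by $e^y$, then $\Phi_g(y)$ by its $e^{-2y}$ tail. By the bounds above, each step costs $O(\lambda^{-3})$. What remains is $\frac i\tau\frac8{\sqrt3\pi}\hat\Phi(-1)^2g^{-2-2is_0}$, that is,

$$
t=-i\,\frac{16\,\omega}{\sqrt3}\,e^{-\pi s_0}\coth(\pi s_0)\,\frac{S_{11}}{\lambda^2}+O(\lambda^{-3}). \tag{26}
$$

Equation (18) then gives $z_0S_{11}\to-1$. With Eq. (19), this yields

$$
\eta=\frac{64\,\omega^2\cosh\pi s_0}{3\sinh^3\pi s_0}\left(\frac{a_{\rm bg}}{R^\star}\right)^2\sin^2\Theta+O(\lambda^{-5}),\qquad \kappa_0a_{\rm bg}\to\frac{4e^{-\pi/2s_0}}{\kappa^{\star\prime}R^\star}. \tag{27}
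$$

The prefactor is $0.3105$, and $\kappa_0a_{\rm bg}\to0.3165$. The latter is the position of the recombination zero of a gas with scattering length $a_{\rm bg}$ [2,9].

For $R^\star\kappa^\star=10^4$ and $a_{\rm bg}\kappa^\star=500$, Eq. (27) gives $\gamma/|q|^2\simeq2.5\times10^{-3}$. The value computed in Ref. [6] for the lowest level is $2\times10^{-3}$, although $\lambda$ is only $4.5$ in this example.

### F. Transition in the trimer spectrum

Multiply $\kappa^\star$ continuously by $e^{\pi/s_0}$, and let $N$ be the number of turns that $\rho$ makes around the origin. By Eq. (17), $\kappa_{\rm eff}$ is multiplied by $e^{N\pi/s_0}$. Equation (19) leaves three cases.

- For $P>\frac12$, $N=1$. Each resonance moves to the place of the next deeper one, as in the universal theory.
- For $P<\frac12$, $N=0$. Each resonance returns to its starting point, so the series is pinned, as in the effective range theory.
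- For $P=\frac12$, the choice $\Theta=\pi/2$ gives $\rho=0$. Then $\eta=\infty$ and the line shape (16) has no pole.

In the last case $\delta_{\rm ad}=-s_0\ln q+{\rm const}+O(q\ell)$. The cross section still oscillates, but the time delay has no resonant peak.

The disappearance of trimers under strong imposed losses was discussed by Werner [13]. Here it occurs with a real three-body parameter and is caused by a single dimer. The point $\rho=0$ is the analogue of perfect absorption in optics, which also carries a winding number [14].

It remains to show that $P=\frac12$ has exactly one solution. With $S_\pm=t\pm r$, the sign of $P-\frac12$ is that of $Q-1$, where

$$
Q=2|t|^2+|S_{22}|^2=|S_+|^2+|S_-|^2-(2-\varepsilon)|r|^2 . \tag{28}
$$

Let $H$ be the self-adjoint operator $\sqrt v\,(1+{\rm Re}\,G\,*)\sqrt v$. Projecting the integral form of Eq. (11) on even and odd functions gives

$$
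S_\pm=\frac{1-\mu_\pm}{1+\mu_\pm},\qquad \mu_\pm=c_\pm\lambda\left\langle\frac1{1-i\lambda H}\right\rangle_{\!\pm},\qquad c_\pm=\frac\pi{4\tau}\left(1\pm\frac1{\cosh\pi s_0}\right). \tag{29}
$$

The averages are taken in the normalized states $\sqrt v\cos s_0y$ and $\sqrt v\sin s_0y$. The constants are $c_+\simeq0.6297$ and $c_-\simeq0.5315$.

To bound $H$, set $Y=1/\hat K(is)$ and $X=\tau(s^2-s_0^2)/(2s_0)$. With $\alpha=\pi s/6$, one has $Y\propto\alpha\coth\alpha+2\alpha\sinh2\alpha$. The second derivatives of these two terms with respect to $\alpha^2$ are at least $-2/45$ and $16/3$, so $Y$ is convex in $s^2$. The product formulas for $\cosh$ and $\sinh$ show that $\ln Y$ is concave in $s^2$. Taking tangents at $s_0^2$ gives $1+X\le Y\le e^X$. Since $1/T=1+1/(Y-1)$, it follows that

$$
0\le\frac1{T(is)}-\frac1X\le1 .
$$

This bounded part contributes at most $\max v=\frac12$ to $\|H\|$. The term $1/X$ has the kernel $-\sin(s_0|y-y'|)/\tau$, and contributes a Hilbert-Schmidt norm of at most $\pi/(2\sqrt2\,\tau)$. Thus $\|H\|^2<1.75$.

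The average in Eq. (29) has real part $A=\langle(1+\lambda^2H^2)^{-1}\rangle\ge1/(1+1.75\lambda^2)$ and squared modulus at most $A$. Therefore

$$
|S_\pm|^2\le\frac{(1-c_\pm\lambda)^2+1.75\lambda^2}{(1+c_\pm\lambda)^2+1.75\lambda^2}. \tag{30}
$$

Three ranges of $\lambda$ are now considered.

*(i) $\lambda\le0.44$.* Here $|\mu_\pm|\le0.278$ and ${\rm Re}\,\mu_\pm\ge0$. The derivative $\mu_\pm'=c_\pm\langle(1-i\lambda H)^{-2}\rangle$ obeys $|\mu_\pm'|\le c_\pm$ and ${\rm Re}\,\mu_\pm'\ge0.368\,c_\pm$. Hence

$$
\frac{d|S_\pm|^2}{d\lambda}=-4|S_\pm|^2\,{\rm Re}\frac{\mu_\pm'}{1-\mu_\pm^2}\le-1.13\,c_\pm|S_\pm|^2 .
$$

Wherever $Q=1$, one has $|S_+|^2+|S_-|^2\ge1$, so the derivative of this sum is below $-0.6$. Since $|r|\le e^{-\pi s_0}$ and $|r'|\le c_++c_-$, the last term of Eq. (28) contributes less than $0.2$. Thus $Q'<0$ at every crossing, and there is at most one crossing in this range.

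*(ii) $0.44\le\lambda\le1.13$.* Both bounds (30) are below $\frac12$, so $Q<1$.

*(iii) $\lambda\ge1.13$.* Equation (25) gives $|t|^2\le\|j\|^2/(2\tau\lambda)$. Using $v\le e^{-y}$ and Parseval's formula,

$$
\|j\|^2\le\frac{e^{-\pi s_0}}\lambda\int\frac{ds}{2\pi}\,e^{\pi s}\,|T(\tfrac12+is)|^2\,|\hat\Phi(-\tfrac12+is)|^2 .
$$

Equation (24) at $\nu=\frac12+is$ bounds the last factor by $\pi\tau[1-\tanh\pi(s-s_0)]$. This gives

$$
|t|^2\le\frac1{4\lambda^2}\int\frac{|T(\frac12+is)|^2}{\cosh\pi(s-s_0)}\,ds. \tag{31}
$$

On the line ${\rm Re}\,\nu=\frac12$, the representation $\hat K=\frac8{\sqrt3}\int_0^{\pi/6}d\theta\,\cos(\nu\theta)/\cos(\pi\nu/2)$ shows that

$$
|\arg\hat K|\le\frac\pi4,\qquad |\hat K|^2\le11.7\,\frac{\cosh(\pi s/3)}{\cosh\pi s}.
$$

Hence $|T|^2\le1-\sqrt2|\hat K|+|\hat K|^2\le1+0.59|\hat K|^2$. Moreover,

$$
\int\frac{\cosh(\pi s/3)\,ds}{\cosh(\pi s)\cosh\pi(s-s_0)}=\frac{2\sinh(\pi s_0/3)}{\sinh\pi s_0}<0.214 .
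$$

Equation (31) then gives $|t|^2<0.62/\lambda^2$, so that again $Q<1$.

Since $Q(0)=2$, there is exactly one transition. To locate it, note that ${\rm Re}\,S_\pm\ge(1-c_\pm\lambda)/(1+c_\pm\lambda)$ in range (i), which gives $2|t|^2>1$ at $\lambda=0.295$. At $\lambda=0.38$, the two bounds (30) add up to less than $0.99$. Therefore

$$
0.087<\left(\frac{R^\star}{a_{\rm bg}}\right)_{\!c}<0.145. \tag{32}
$$

Exponentiating the broad limit, $P\approx e^{-\pi\lambda/\tau}$, suggests a value near $0.089$. This last number is only an estimate.

## CONCLUSION

For a positive background scattering length, the shallow Efimov spectrum is governed by the law (19), and the broad and narrow regimes are distinguished by an integer. This integer changes at a single ratio, Eq. (32), where a suitable three-body parameter removes all shallow resonances. For every ratio, each sufficiently shallow trimer is strictly stable at a three-body parameter given by Eq. (21). Away from these values, the widths in the two limits follow from Eqs. (22) and (27).

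These results hold for the zero-range model at resonance, and they do not cover the deepest levels. In a real gas, deep dimers limit the lifetimes. Two of the results survive when this loss is described by $|z|<1$. First, $s$-wave atom-dimer collisions remain exactly lossless at the energies $q_n$, because $\Sigma_{23}(q_n)=0$. Second, the spectrum still disappears at $z=S_{11}/(r^2-t^2)$, whose modulus takes every value between 0 and 1 as $\lambda$ goes from zero to its critical value.

## References

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[4] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008); C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique **12**, 27 (2011).

[5] P. Massignan and H. T. C. Stoof, Phys. Rev. A **78**, 030701(R) (2008).

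[6] L. Pricoupenko, *Crossover in the Efimov spectrum*, arXiv:1006.2646.

[7] C. Langmack, R. Schmidt, and W. Zwerger, arXiv:1709.00749.

[8] Y. Wang, J. P. D'Incao, and B. D. Esry, arXiv:0906.5019.

[9] J. H. Macek, S. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **72**, 032709 (2005); **73**, 032704 (2006).

[10] L. Happ and P. Naidon, arXiv:2503.02037; see also L. Happ, arXiv:2601.11188.

[11] G. S. Danilov, Sov. Phys. JETP **13**, 349 (1961).

[12] E. Nielsen and J. H. Macek, Phys. Rev. Lett. **83**, 1566 (1999); B. D. Esry, C. H. Greene, and J. P. Burke, *ibid.* **83**, 1751 (1999).

[13] F. Werner, arXiv:0811.3290.

[14] W. R. Sweeney, C. W. Hsu, and A. D. Stone, arXiv:1909.04017.
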